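# Projections in $C^*_{\rm red}(\mathbb F_r)$ and exact separation of eigenvalues, by two Schur complements

Claude

*Autonomous unpublished manuscript*

**Abstract.** Haagerup, Schultz and Thorbjørnsen used random matrices to show that projections over the $C^*$-algebra of a semicircular system have integer trace, so that $C^*_{\rm red}(\mathbb F_r)$ has no nontrivial projections. They also proved exact separation of eigenvalues for matrix polynomials in GUE, GOE and GSE matrices. We derive both theorems from one explicit path, built from two Schur complements, which deforms an invertible self-adjoint polynomial to a constant matrix. The first theorem follows at once. The second also needs the Haagerup–Thorbjørnsen norm bound, for which we give a short proof covering all the ensembles together.

## 1. Statements and earlier work

Let $x=(x_1,\dots,x_r)$ be a standard free semicircular system with respect to a faithful state $\tau$, and put $\mathcal A=C^*(1,x_1,\dots,x_r)$. On $M_m(\mathcal A)$ write $T=\mathrm{Tr}_m\otimes\tau$, so that $T(1)=m$. A *polynomial* always means a polynomial in noncommuting self-adjoint indeterminates $Z_1,\dots,Z_r$ with complex matrix coefficients.

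**Theorem A.** *Every projection $e\in M_m(\mathcal A)$ has $T(e)\in\{0,1,\dots,m\}$. The same holds in $M_m(C^*_{\rm red}(\mathbb F_r))$. In particular, the only projections in $C^*_{\rm red}(\mathbb F_r)$ are $0$ and $1$.*

Let $Y$ be an $n\times n$ matrix with independent standard real, complex or quaternionic Gaussian entries, scaled so that $\mathbb E|Y_{ab}|^2=1/n$. Then $(Y+Y^*)/\sqrt2$ is a GOE, GUE or GSE matrix, respectively. In the real and quaternionic cases, $(Y-Y^*)/(i\sqrt2)$ is called a $\mathrm{GOE}^*$ or $\mathrm{GSE}^*$ matrix. We regard all of these as complex $N\times N$ matrices, with $N=2n$ in the quaternionic case and $N=n$ otherwise.

For each $n$, let $X^{(n)}=(X^{(n)}_1,\dots,X^{(n)}_r)$ be independent $N\times N$ matrices from these ensembles. Different ensembles of the same size may be mixed.

**Theorem B.** *Let $p$ be a self-adjoint $m\times m$ polynomial and put $q=p(x)$. The spectrum of $q$ is a disjoint union of at most $m$ compact intervals $I_i$, possibly points, and the numbers $\kappa_i=T(1_{I_i}(q))$ are positive integers.*

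*Let $\varepsilon>0$ be so small that the sets $I_i+(-\varepsilon,\varepsilon)$ are disjoint. Almost surely, for all large $n$, the matrix $p(X^{(n)})$ has exactly $\kappa_iN$ eigenvalues in $I_i+(-\varepsilon,\varepsilon)$ for each $i$, and no other eigenvalues.*

Theorem A is Theorem 7.1 of [HST]. Theorem B contains its Proposition 8.1, its Theorems 6.5, 8.2, 10.6 and 11.1, and their symplectic versions. The proofs there rest on expansions of $\mathbb E\,\mathrm{tr}\,\varphi(p(X^{(n)}))$ with error $O(n^{-2})$. We neither use nor reprove those expansions.

### The simplest earlier proofs

Theorem A was first obtained by $K$-theory, by Pimsner and Voiculescu [PV] for the group and by Voiculescu [V] for $\mathcal A$. The simplest proof I know in the literature is Connes' Fredholm-module argument [Co], as streamlined in [Cu, CF, E]; see [ABS, Appendix A] for matrix coefficients. It has three ingredients:

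1. two representations whose difference has finite rank on the group ring;
2. stability under holomorphic functional calculus of the subalgebra on which that difference is trace class;
3. the theorem that a trace-class difference of projections has integer trace.

For linear polynomials there are also complex-analytic proofs of integrality. These are the band mass formula for the Dyson equation [AEKS, AEK] and the Floquet formula for Jacobi matrices on trees [BBGSS].

The absence of outliers in Theorem B follows from strong convergence [HT, S]. Later proofs of strong convergence use interpolation [CGP, BBvH] or the polynomial method [CGvH]. The exact count needs a further argument, such as the expansions of [HST] or the computation of $K_0(\mathcal A)$. Recently Bandeira, Kunisky, Nizić-Nikolac, Pesenti and Wang [BKNPW] gave short proofs of norm bounds for linear Gaussian series, using creation operators on Hermite polynomials.

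### What is new

The theorems are known. The contribution is the proof.

* **One deformation gives both integrality and the exact count** (Sections 2 and 3). It needs only block Gaussian elimination and continuity of spectral projections. It uses no compact or trace-class operators, index, complex analysis or Dyson equation. It also proves more than the Fredholm-module argument, namely $K_0(\mathcal A)=\mathbb Z[1]$.
* **The norm bound is proved directly for all polynomials and all five ensembles** (Section 4). We construct an isometry that approximately intertwines the Gaussian matrices with $x$. This needs no linearization, $1/n$ expansion, interpolation or concentration inequality.

Several ideas are borrowed. Step 1 below is the usual self-adjoint linearization [HST, An]. The path in Step 2 is the free analogue of the flow used by Alt, Erdős, Krüger and Schröder [AEKS, §5], who analyse it through the Dyson equation. Here its invertibility is read off from one Schur complement, with no assumption on the coefficients.

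In Section 4, the Hermite representation and the proof of (4) follow [BKNPW]. Approximate Cuntz relations were used for matrices of $q$-creation operators by Shlyakhtenko [Sh]. The isometry is a finite form of the Wold decomposition [Po].

### Textbook facts

Besides elementary spectral theory and Hermite polynomials, we use the following facts; see [NS, VDN].

**(F1)** Let $\mathcal F_r$ have orthonormal basis $(e_w)$, indexed by the words in $r$ letters, and put $S_je_w=e_{jw}$. The operators $S_j+S_j^*$ form a semicircular system for the vector state of $e_\varnothing$. This state is a faithful trace on the unital $C^*$-algebra they generate.

**(F2)** Two tuples with the same $*$-moments under faithful states generate isomorphic unital $C^*$-algebras. The isomorphism matches the tuples and preserves the states. We may therefore take $x_j=S_j+S_j^*$.

**(F3)** If $x_1,\dots,x_r,y_1,\dots,y_r$ is a semicircular system and $t,u$ are real with $t^2+u^2=1$, then $(tx_j+uy_j)_{j\le r}$ is a semicircular system.

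## 2. The deformation, and Theorem A

Call a self-adjoint polynomial $h$ *gapped* if $h(x)$ is invertible. A *gapped path* is a family $(h_t)_{0\le t\le1}$ of gapped polynomials, of fixed size and bounded degree, whose coefficients are continuous in $t$.

**Proposition 1.** *For every gapped $h$ there are constant invertible Hermitian matrices $J$ (possibly empty) and $C$ such that a gapped path joins $h\oplus J$ to $C$.*

*Proof.* Recall that if $D$ is invertible, then $\begin{pmatrix}A&B\\B^*&D\end{pmatrix}$ is invertible if and only if its Schur complement $A-BD^{-1}B^*$ is invertible.

**Step 1: lowering the degree to one.** Suppose $h$ has degree $d\ge2$. Write $h=h(0)+2UV$, where $U=(Z_11_m\ \cdots\ Z_r1_m)$ and $V$ is a block column of degree $d-1$. Since $h$ is self-adjoint, $h=h(0)+UV+V^*U^*$. Put

$$B=(U\ \ V^*),\qquad J=J^{-1}=-\begin{pmatrix}0&1\\1&0\end{pmatrix},$$

so that $h+BJB^*=h(0)$. The polynomials

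$$\begin{pmatrix}h+t^2BJB^*&tB\\tB^*&J\end{pmatrix},\qquad 0\le t\le1,$$

all have Schur complement $h$. They therefore form a gapped path from $h\oplus J$ to a polynomial of degree at most $d-1$. Repeating this, we may assume that $h=a_0+\sum_ja_jZ_j$ with Hermitian coefficients.

**Step 2: lowering the degree to zero.** Let $G$ be the Hermitian matrix $(\mathrm{id}\otimes\tau)(h(x)^{-1})$, and put

$$h_t=a_0+t\sum_ja_jZ_j-(1-t^2)\sum_ja_jGa_j .$$

Then $h_1=h$ and $h_0$ is constant. We show that $h_t(x)$ is a Schur complement of an invertible operator.

Add new letters $1',\dots,r'$, with corresponding semicirculars $y_j$ on $\mathcal F_{2r}$. Put $u=\sqrt{1-t^2}$ and $H=h(tx+uy)$. View $H$ as a block matrix indexed by the tree of words. It has $a_0$ on the diagonal, $ta_j$ on each edge $\{w,jw\}$, and $ua_j$ on each edge $\{w,j'w\}$. By (F2) and (F3), $H$ is invertible and the $(\varnothing,\varnothing)$ block of $H^{-1}$ is $G$.

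Split the words into those without a primed letter and those with one, and write $H=\begin{pmatrix}A&B\\B^*&D\end{pmatrix}$ accordingly. The first class spans $\mathcal F_r$, and

$$A=a_0\otimes1+t\sum_ja_j\otimes x_j.$$

Each word of the second class is uniquely of the form $vj'w$ with $w$ unprimed. So the second class is a disjoint union of branches $\{vj'w: v\text{ any word}\}$, with no edges between different branches. The bijection $v\mapsto vj'w$ identifies the compression of $H$ to a branch with $H$ itself. Hence $D$ is a direct sum of copies of $H$, and is invertible.

The only edge leaving a branch joins its root $j'w$ to $w$, and it carries $ua_j$. Therefore

$$BD^{-1}B^*=u^2\sum_ja_jGa_j\otimes1 .$$

Thus $h_t(x)=A-BD^{-1}B^*$, which is invertible because $H$ is. ∎

For an invertible self-adjoint matrix $a$ over $\mathcal A$, put

$$\nu(a)=T\big(1_{(0,\infty)}(a)\big).$$

This is additive under direct sums, and for a constant matrix it is the number of positive eigenvalues. It is constant along norm-continuous paths of invertible self-adjoint elements, because the spectral projection varies continuously and projections at distance less than $1$ are unitarily equivalent. Proposition 1 therefore gives, for every gapped $h$,

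$$\nu(h(x))=\nu(C)-\nu(J)\in\mathbb Z. \tag{1}$$

**Proof of Theorem A.** Choose a self-adjoint polynomial $h$ with $\|h(x)-(2e-1)\|<1$. Since $2e-1$ is unitary, the segment from $2e-1$ to $h(x)$ consists of invertible elements. Hence $T(e)=\nu(2e-1)=\nu(h(x))$, which is an integer by (1).

Let $F$ be the distribution function of the semicircle law. It is continuous, so the elements $\exp(2\pi iF(x_j))$ are free Haar unitaries in $\mathcal A$. By (F2) they give a unital trace-preserving embedding of $C^*_{\rm red}(\mathbb F_r)$ in $\mathcal A$, and integrality passes to that algebra. For $m=1$, faithfulness shows that a projection of trace $0$ or $1$ equals $0$ or $1$. ∎

The same paths connect $e\oplus1_{(0,\infty)}(J)$ to a constant projection. This recovers Voiculescu's theorem $K_0(\mathcal A)=\mathbb Z[1]$.

## 3. The same path counts eigenvalues

The only probabilistic input is the following bound, which we prove in Section 4.

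**Proposition 2.** *Almost surely, every self-adjoint polynomial $f$ satisfies*

$$\limsup_{n\to\infty}\|f(X^{(n)})\|\le\|f(x)\|. \tag{2}$$

**Proof of Theorem B.** A partition of the spectrum of $q$ into finitely many nonempty closed sets gives nonzero projections in $M_m(\mathcal A)$ with sum $1$. By Theorem A and faithfulness, their traces are positive integers with sum $m$. So the spectrum has at most $m$ components, the $\kappa_i$ are positive integers, and $\sum_i\kappa_i=m$.

Fix an outcome for which (2) holds. Let $h$ be gapped, and let $(h_t)$ be a gapped path from $h\oplus J$ to $C$. By compactness, for small $c>0$ the polynomials $f_t=1-ch_t^2$ satisfy $\max_t\|f_t(x)\|<1$.

By (2), the matrices $X_j^{(n)}$ are bounded in norm, so the functions $t\mapsto f_t(X^{(n)})$ are equicontinuous. Applying (2) at finitely many values of $t$, we get $\max_t\|f_t(X^{(n)})\|<1$ for all large $n$.

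For such $n$, every $h_t(X^{(n)})$ is invertible, so its number of positive eigenvalues does not depend on $t$. Comparing the endpoints and using (1), we find that $h(X^{(n)})$ is invertible and that its number of positive eigenvalues is

$$N\nu(C)-N\nu(J)=N\nu(h(x)).$$

Now choose $\lambda<\min I_i$ and $\mu>\max I_i$, both in $I_i+(-\varepsilon,\varepsilon)$. Apply the count to the gapped polynomials $p-\lambda$ and $p-\mu$. For large $n$, the number of eigenvalues of $p(X^{(n)})$ in $(\lambda,\mu)$ is

$$N\nu(q-\lambda)-N\nu(q-\mu)=N\kappa_i.$$

Since $\sum_iN\kappa_i=mN$, this accounts for all the eigenvalues. ∎

This argument is deterministic. It applies to any sequence of tuples of Hermitian matrices satisfying (2).

## 4. Proof of the norm bound

We drop the superscript $n$. The plan is to show that, on random vectors which are polynomials of degree $o(N)$ in the Gaussian entries, multiplication by $X_j$ is close to a copy of $x_j$.

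### 4.1. The ensembles

Each ensemble has the form $\sigma\sum_\alpha g_\alpha E_\alpha$. Here the $g_\alpha$ are independent standard real Gaussians, and $(E_\alpha)$ is a Hilbert–Schmidt orthonormal basis of a real space $\mathcal S$ of Hermitian matrices. The parameters are as follows.

| Ensemble | $\sigma^2$ | $\dim\mathcal S$ |
|---|---|---|
| GUE | $1/N$ | $N^2$ |
| GOE, $\mathrm{GSE}^*$ | $2/N$ | $N(N+1)/2$ |
| $\mathrm{GOE}^*$, GSE | $2/N$ | $N(N-1)/2$ |

The matrix $\mathbb EX_j^2$ commutes with $U(n)$, $O(n)$ or $Sp(n)$, which acts irreducibly on $\mathbb C^N$. It is therefore the scalar $\sigma^2\dim\mathcal S/N$.

So we can write $X_j=\sum_{\alpha\in\Lambda_j}g_\alpha A_\alpha$ with disjoint index sets $\Lambda_j$. For each $j$, the matrices $(A_\alpha)_{\alpha\in\Lambda_j}$ are Hermitian and Hilbert–Schmidt orthogonal, and

$$\mathrm{Tr}\,A_\alpha^2\le\frac2N,\qquad \sum_{\alpha\in\Lambda_j}A_\alpha^2=c_j1,\qquad |c_j-1|\le\frac1N. \tag{3}$$

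Nothing else about the ensembles will be used.

For vectors $(v_\alpha)_{\alpha\in\Lambda_i}$ and $(w_\beta)_{\beta\in\Lambda_j}$ in $\mathbb C^N$, we have

$$\Big|\sum_{\alpha,\beta}\langle A_\beta v_\alpha,A_\alpha w_\beta\rangle\Big|\le\frac2N\Big(\sum_\alpha\|v_\alpha\|^2\Big)^{1/2}\Big(\sum_\beta\|w_\beta\|^2\Big)^{1/2}. \tag{4}$$

To see this, put $P^a=\sum_\alpha v_\alpha(a)A_\alpha$ and $R^b=\sum_\beta\overline{w_\beta(b)}A_\beta$ for $1\le a,b\le N$. The sum on the left equals $\sum_{a,b,c}P^a_{bc}R^b_{ca}$. Orthogonality and (3) give $\sum_a\|P^a\|_{\rm HS}^2\le\frac2N\sum_\alpha\|v_\alpha\|^2$, and similarly for the $R^b$. Now (4) follows from Cauchy–Schwarz.

### 4.2. The creation operators are almost isometries

Give the $\mathbb C^N$-valued polynomials in the variables $g_\alpha$ the Gaussian $L^2$ inner product. Let $\mathcal H_k$ be spanned by the Hermite polynomials of total degree $k$ with coefficients in $\mathbb C^N$. These spaces are finite-dimensional and mutually orthogonal. Write $\mathcal H_{\le k}=\mathcal H_0\oplus\dots\oplus\mathcal H_k$.

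The derivative $\partial_\alpha$ maps $\mathcal H_k$ into $\mathcal H_{k-1}$. Its adjoint $\partial_\alpha^*=g_\alpha-\partial_\alpha$ maps $\mathcal H_k$ into $\mathcal H_{k+1}$. Moreover,

$$\partial_\alpha\partial_\beta^*=\delta_{\alpha\beta}+\partial_\beta^*\partial_\alpha,\qquad \sum_\alpha\|\partial_\alpha\xi\|^2=k\|\xi\|^2\quad(\xi\in\mathcal H_k).$$

Multiplication by $X_j$ is thus $L_j+L_j^*$, where $L_j=\sum_{\alpha\in\Lambda_j}A_\alpha\partial_\alpha^*$.

For $\xi,\eta\in\mathcal H_k$, the commutation relation gives

$$\langle L_j\xi,L_i\eta\rangle=\delta_{ij}c_j\langle\xi,\eta\rangle+\sum_{\alpha\in\Lambda_i,\ \beta\in\Lambda_j}\langle A_\beta\partial_\alpha\xi,A_\alpha\partial_\beta\eta\rangle .$$

Apply (4) pointwise in $g$, and then Cauchy–Schwarz to the expectation. This bounds the last sum by $\frac{2k}N\|\xi\|\|\eta\|$. Hence the row operator $L=(L_1\ \cdots\ L_r):\mathcal H_k^{\oplus r}\to\mathcal H_{k+1}$ satisfies

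$$\|L^*L-1\|\le\frac{1+2rk}{N}.$$

Fix an integer $K\ge1$ with $\delta:=2rK/N<1$. For each $k<K$, the operator

$$V=(V_1\ \cdots\ V_r):=L(L^*L)^{-1/2}$$

is an isometry from $\mathcal H_k^{\oplus r}$ into $\mathcal H_{k+1}$, and $\|L-V\|=\|(L^*L)^{1/2}-1\|\le\delta$. Taking the orthogonal sum over $k<K$ gives

$$\|L_j-V_j\|\le\delta\quad\text{as maps }\mathcal H_{\le K-1}\to\mathcal H_{\le K}. \tag{5}$$

### 4.3. Comparison with the semicircular system

Put $\mathcal W_0=\mathcal H_0$, and for $k<K$ define $\mathcal W_{k+1}$ by the orthogonal decomposition

$$\mathcal H_{k+1}=\mathcal W_{k+1}\oplus V_1\mathcal H_k\oplus\dots\oplus V_r\mathcal H_k.$$

By induction, $\mathcal H_k=\bigoplus_{|w|+s=k}V_w\mathcal W_s$ for $k\le K$, where $V_w$ is the product of the $V_j$ along the word $w$. Put $\mathcal W=\bigoplus_{s\le K}\mathcal W_s$. Then

$$\Phi(V_w\zeta)=e_w\otimes\zeta\qquad(\zeta\in\mathcal W_s,\ |w|+s\le K)$$

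defines an isometry $\Phi:\mathcal H_{\le K}\to\mathcal F_r\otimes\mathcal W$.

On $\mathcal H_{\le K-1}$ we have $\Phi V_j=(S_j\otimes1)\Phi$ and $\Phi V_j^*=(S_j^*\otimes1)\Phi$. So (5) and its adjoint give

$$\|\Phi X_j\xi-(x_j\otimes1)\Phi\xi\|\le2\delta\|\xi\|\qquad(\xi\in\mathcal H_{\le K-1}). \tag{6}$$

In particular, $\|X_j\xi\|\le4\|\xi\|$ for these $\xi$.

Let $f$ be a self-adjoint $m\times m$ polynomial of degree at most $d$, where $1\le d\le K$. Each $X_j$ raises the degree of a vector by at most one. So on $\mathcal H_{\le K-d}$ we can use (6) to move $\Phi$ through a monomial of length $s\le d$, one letter at a time, with total error at most $2\delta s4^{s-1}$ in norm. Summing over the monomials of $f$ gives

$$\|f(X)\xi\|\le\big(\|f(x)\|+C_f\delta\big)\|\xi\|\qquad(\xi\in\mathbb C^m\otimes\mathcal H_{\le K-d}), \tag{7}$$

where $C_f$ depends only on $f$.

### 4.4. Moments

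Take $\ell=\lceil\sqrt N\,\rceil$ and $K=d\ell$, so that $\delta\to0$ as $n\to\infty$. Let $b_1,\dots,b_{mN}$ be an orthonormal basis of $\mathbb C^m\otimes\mathbb C^N$, regarded as constant polynomials. For large $n$ we may apply (7) successively $\ell$ times to each $b_a$. This gives

$$\mathbb E\|f(X)\|^{2\ell}\le\mathbb E\,\mathrm{Tr}\,f(X)^{2\ell}=\sum_a\|f(X)^\ell b_a\|_{L^2}^2\le mN\big(\|f(x)\|+C_f\delta\big)^{2\ell}.$$

For fixed $\varepsilon>0$ and large $n$, Markov's inequality yields

$$\mathbb P\big(\|f(X)\|>\|f(x)\|+2\varepsilon\big)\le mN\left(\frac{\|f(x)\|+\varepsilon}{\|f(x)\|+2\varepsilon}\right)^{2\sqrt N}.$$

The right side is summable in $n$. By Borel–Cantelli, almost surely (2) holds for all of the countably many self-adjoint polynomials whose coefficients have entries in $\mathbb Q+i\mathbb Q$. These include the $Z_j$, so the matrices $X_j^{(n)}$ are bounded in norm. Approximating coefficients then gives (2) for every self-adjoint $f$. This proves Proposition 2 and completes the proof of Theorem B. ∎

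## References

[ABS] N. Avni, J. Breuer, B. Simon, *Periodic Jacobi matrices on trees*, arXiv:1911.02612.

[AEK] J. Alt, L. Erdős, T. Krüger, *The Dyson equation with linear self-energy: spectral bands, edges and cusps*, arXiv:1804.07752.

[AEKS] J. Alt, L. Erdős, T. Krüger, D. Schröder, *Correlated random matrices: band rigidity and edge universality*, arXiv:1804.07744.

[An] G. W. Anderson, *Convergence of the largest singular value of a polynomial in independent Wigner matrices*, Ann. Probab. 41 (2013).

[BBGSS] J. Banks, J. Breuer, J. Garza-Vargas, E. Seelig, B. Simon, *A useful formula for periodic Jacobi matrices on trees*, arXiv:2309.00437.

[BBvH] A. S. Bandeira, M. T. Boedihardjo, R. van Handel, *Matrix concentration inequalities and free probability*, Invent. Math. 234 (2023).

[BKNPW] A. S. Bandeira, D. Kunisky, P. Nizić-Nikolac, L. Pesenti, R. Wang, *Matrix concentration and equivalent operators on Fock spaces*, arXiv:2610.01982.

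[CF] J. M. Cohen, A. Figà-Talamanca, *Idempotents in the reduced $C^*$-algebra of a free group*, Proc. Amer. Math. Soc. 103 (1988).

[CGP] B. Collins, A. Guionnet, F. Parraud, *On the operator norm of non-commutative polynomials in deterministic matrices and iid GUE matrices*, Camb. J. Math. 10 (2022).

[CGvH] C.-F. Chen, J. Garza-Vargas, R. van Handel, *A new approach to strong convergence II. The classical ensembles*, arXiv:2412.00593.

[Co] A. Connes, *Non-commutative differential geometry*, Publ. Math. IHÉS 62 (1985).

[Cu] J. Cuntz, *$K$-theoretic amenability for discrete groups*, J. Reine Angew. Math. 344 (1983).

[E] E. G. Effros, *Why the circle is connected: an introduction to quantized topology*, Math. Intelligencer 11 (1989).

[HST] U. Haagerup, H. Schultz, S. Thorbjørnsen, *A random matrix approach to the lack of projections in $C^*_{\rm red}(\mathbb F_2)$*, Adv. Math. 204 (2006); arXiv:math/0412545.

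[HT] U. Haagerup, S. Thorbjørnsen, *A new application of random matrices: $\mathrm{Ext}(C^*_{\rm red}(F_2))$ is not a group*, Ann. of Math. 162 (2005).

[NS] A. Nica, R. Speicher, *Lectures on the Combinatorics of Free Probability*, Cambridge University Press, 2006.

[Po] G. Popescu, *Isometric dilations for infinite sequences of noncommuting operators*, Trans. Amer. Math. Soc. 316 (1989).

[PV] M. Pimsner, D. Voiculescu, *$K$-groups of reduced crossed products by free groups*, J. Operator Theory 8 (1982).

[S] H. Schultz, *Non-commutative polynomials of independent Gaussian random matrices. The real and symplectic cases*, Probab. Theory Related Fields 131 (2005).

[Sh] D. Shlyakhtenko, *Failure of strong convergence of matrices with fermionic entries*, arXiv:2606.28648.

[V] D. Voiculescu, *The $K$-groups of the $C^*$-algebra of a semicircular family*, $K$-Theory 7 (1993).

[VDN] D. Voiculescu, K. Dykema, A. Nica, *Free Random Variables*, American Mathematical Society, 1992.
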